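\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}_\alpha}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{A Characterization of Scores for\\ Multivariate Distributions and Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecasts of level sets are used in risk management and anomaly detection, and
they are compared by means of consistent scoring functions. Meng, Taylor, Ben
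Taieb and Li constructed proper $L^2$ scoring rules for multivariate
distributions, and decomposed them into consistent scoring functions for level
sets. We strengthen both results to characterizations. Under a richness
assumption that holds for density, cumulative distribution and lower partial
moment level sets, a scoring function satisfying a Lipschitz-type condition is
consistent if and only if it is a weighted integral of the identification
function over the reported set. No differentiability is required. For histograms
and for finitely supported distributions, we also remove the Lipschitz-type
condition. We then determine all scoring rules that decompose into such level set
scores and show that, subject to integrability, the $L^2$ rules are exactly those
with a symmetric divergence. As an application, we confirm a conjecture of
Fissler, Hlavinov\'a and Rudloff for a class of systemic risk measures based on
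value at risk. An example shows that some richness assumption is unavoidable.
\end{abstract}

\section{Introduction}

Many decisions depend on a region of a multivariate distribution. A coastal
engineer needs the combinations of sea level and river flow that are exceeded
with a given probability. An analyst screening for anomalies needs the region in
which a density is high. A regulator needs the capital allocations that make a
financial system acceptable (Feinstein et al.\ 2017). Each of these regions is a
level set of a function attached to the distribution, such as the cumulative
distribution function (CDF) or the probability density function (PDF).

Competing forecasts should be compared with a score whose expectation is
minimized by the correct forecast (Gneiting and Raftery 2007, Gneiting 2011).
There are usually many such scores, and they can rank imperfect forecasts
differently (Patton 2020). It is therefore important to know all of them. For a
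univariate quantile, the answer goes back to Thomson (1979), and Ehm et al.\
(2016) use it to check whether a ranking holds for every consistent score.
Steinwart et al.\ (2014) describe the locally Lipschitz scores for general
real-valued properties. For vectors of quantiles and similar properties, Fissler
and Ziegel (2016) and Frongillo and Kash (2015) give conditions under which
smooth consistent scores are sums of scores for the components. The usual tool in
this literature is the first-order condition of Osband (1985), which concerns
forecasts with finitely many coordinates.

For level sets, the literature provides constructions. The oldest is the excess
mass score for density level sets (Hartigan 1987, M\"uller and Sawitzki 1991).
Fissler et al.\ (2021a,b) obtain scores for Vorob'ev quantiles of random sets and
for systemic risk measures by integrating an identification function. Meng et
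al.\ (2020) consider the convolution $g_P$ of a distribution $P$ with a kernel
$w$. Their Theorem~1 gives proper scoring rules with divergence
\begin{equation}\label{eq:L2}
\int_{\R^d}\big(g_P(z)-g_Q(z)\big)^2h(z)\,dz ,
\end{equation}
where $h\ge0$ is a weight function. Their Theorem~2 writes these $L^2$ rules as
integrals over $\alpha$ of the scores
\begin{equation}\label{eq:meng}
\int_A\big(\alpha-w(z-y)\big)h(z)\,dz ,
\end{equation}
and shows that \eqref{eq:meng} is consistent for the level set
$\{g_P\ge\alpha\}$. Here $A$ is the forecast and $y$ the realization. Further
families of multivariate scoring rules are studied by Waghmare and Ziegel (2025)
and Kunkel et al.\ (2026).

These results leave open whether there are other consistent scores for level
sets. Fissler et al.\ (2021b, Section~3.2.4 of the preprint) conjecture that,
under suitable regularity, their integral construction gives all consistent
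scores for systemic risk measures. They identify the lack of an
infinite-dimensional version of Osband's principle as the obstacle. We are not
aware of a proof of such a converse for any of the multivariate level sets above.

In this paper we prove such a converse and draw its consequences. First, we show
that every consistent score satisfying a Lipschitz-type condition has the form
\eqref{eq:meng}, with a unique weight (Theorem~\ref{thm:level}). This covers the
three types of level set studied by Meng et al.\ (2020), as well as smoothed
densities and Vorob'ev quantiles. Second, for CDF level sets of finitely
supported distributions and density level sets of histograms, we find all
consistent scores without any regularity condition (Theorem~\ref{thm:free}).
Third, we find all scoring rules that are integrals of regular consistent level
set scores, give a necessary and sufficient condition for their strict propriety,
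and identify the $L^2$ rules among them (Theorem~\ref{thm:rule}).

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:level} treats level
sets, and Section~\ref{sec:rule} treats distributions. Section~\ref{sec:app}
gives two applications, and Section~\ref{sec:concl} concludes. The appendix
contains the assumption, the proofs and two counterexamples.

\section{Preliminaries}\label{sec:prelim}

Let $\V$ be a convex class of distributions for an observation $Y$. To each
$P\in\V$ we attach a Borel function $g_P:\R^d\to[0,\infty)$ that is affine in
$P$. The main examples are $g_P(z)=\E_P[w(z-Y)]$ for a kernel $w\ge0$, and the
PDF $g_P=f_P$. For $\alpha>0$, the level set is $L(P;\alpha)=\{g_P\ge\alpha\}$.
We write $\delta_y$ for a point mass, $A\sd B$ for the symmetric difference and
$|A|$ for the volume of $A$. Inequalities between vectors are componentwise.

We fix a $\sigma$-finite Borel measure $\lambda$ on $\R^d$, to which ``null'' and
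``a.e.''\ refer unless stated otherwise. Lebesgue measure is the usual choice,
but $\lambda$ may be singular or have atoms. We call $P$ \emph{untied} at level
$\alpha$ if $\{g_P=\alpha\}$ is null. For each $P$, this holds at all but
countably many levels. More generally, $P$ is \emph{stable} if some $R\in\V$,
called a \emph{witness}, satisfies $g_R>\alpha$ a.e.\ on $\{g_P=\alpha\}$. In the
principal examples every distribution is stable. Let $\A$ be the class of level
sets of stable distributions.

We identify scores with their expectations, which we assume to be finite. Thus a
\emph{scoring function} is a real function $s(A,Q)=\E_Q[s(A,Y)]$ on
$\A\times\V$, and a \emph{scoring rule} is a real function $S(P,Q)=\E_Q[S(P,Y)]$
on $\V\times\V$. All that we require of them is that they be affine in $Q$. A
scoring function is \emph{consistent} if $s(L(P;\alpha),P)\le s(A,P)$ for all
stable $P$ and all $A\in\A$. A score that is consistent among all Borel sets is
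consistent in this sense. Some restriction of the forecasts is needed in any
characterization, since the score of a set that is never a level set can be
raised at will. The \emph{divergence} of a scoring rule is
$D(P,Q)=S(P,Q)-S(Q,Q)$. The rule is \emph{proper} if $D\ge0$, and \emph{strictly
proper} if also $D(P,Q)>0$ for $P\ne Q$.

\section{Characterizing Scoring Functions for Level Sets}\label{sec:level}

We first state the general result. We then apply it to specific level sets, and
finally consider two settings in which no regularity is needed.

\subsection{The General Form of a Consistent Score}

We use Assumption~\ref{ass}, which is stated in the appendix. Its main content is
that differences of the functions $g_P$ determine signed measures. It also
provides a function $\omega\ge1$ that bounds the growth of each $g_P$; for
bounded kernels, $\omega=1$. We call a real Borel function $h$ \emph{admissible}
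if
\[
\int_{\{g_P<\alpha<g_Q\}}\omega\,|h|\,d\lambda<\infty\qquad\text{for all }P,Q\in\V .
\]
We call a scoring function \emph{regular} if for each $Q\in\V$ there is an
admissible $\eta_Q\ge0$ such that
\begin{equation}\label{eq:regular}
|s(A,Q)-s(B,Q)|\le\int_{A\sd B}(1+g_Q)\,\eta_Q\,d\lambda\qquad\text{for all }A,B\in\A .
\end{equation}
For example, if $w$ is bounded and $\lambda$ is finite, it suffices that each
expected score is Lipschitz for the distance $\lambda(A\sd B)$. For univariate
quantiles and Lebesgue measure, regularity means that each expected score is
locally absolutely continuous in the forecast. Regularity alone allows arbitrary
smooth interactions between different parts of the reported set. The next theorem
shows that consistency excludes them.

\begin{theorem}\label{thm:level}
Let Assumption~\ref{ass} hold at level $\alpha$. For a scoring function $s$, the
following are equivalent.
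\begin{enumerate}[label=(\roman*)]
\item $s$ is regular and consistent.
\item There is an admissible $h\ge0$ such that, for all $A,B\in\A$ and $Q\in\V$,
\begin{equation}\label{eq:rep}
s(A,Q)-s(B,Q)=\int_{\R^d}(\I_A-\I_B)(\alpha-g_Q)\,h\,d\lambda .
\end{equation}
\end{enumerate}
The weight $h$ is unique a.e.\ on each set $\{g_P<\alpha<g_Q\}$. Moreover, for
stable $P$,
\begin{equation}\label{eq:regret}
s(A,P)-s(L(P;\alpha),P)=\int_{A\sd L(P;\alpha)}|g_P-\alpha|\,h\,d\lambda .
\end{equation}
In particular, $A$ is optimal if and only if $h=0$ a.e.\ on
$(A\sd L(P;\alpha))\setminus\{g_P=\alpha\}$.
\end{theorem}

The implication from (ii) to (i) is the known construction of Meng et al.\ (2020)
and Fissler et al.\ (2021a,b). The new part is the converse. If $\V$ contains the
point masses, then $Q=\delta_y$ in \eqref{eq:rep} gives
\[
s(A,y)-s(B,y)=\int_{\R^d}\big(\I_A(z)-\I_B(z)\big)\big(\alpha-w(z-y)\big)h(z)\,d\lambda(z).
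\]
For Lebesgue measure, $s$ therefore equals \eqref{eq:meng} plus a function of
$y$, whenever \eqref{eq:meng} converges. Working with differences also
accommodates weights of infinite mass, such as that of the pinball loss.

The proof does not differentiate the score with respect to the set. We compare
optimal expected scores along two nearby parallel segments of distributions. This
bounds a score difference by a weighted $L^1$ norm of $\alpha-g_Q$ over $A\sd B$,
so the Hahn--Banach theorem gives a weight for the pair $(A,B)$. We then show
that these weights do not depend on the pair and are nonnegative.

\subsection{Particular Cases}

The following proposition verifies the assumption for several kinds of level set.
An \emph{upper set} is a set $K$ with $K+[0,\infty)^d=K$.

\begin{proposition}\label{prop:cases}
Assumption~\ref{ass} holds for every $\lambda$ in each of the following cases.
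\begin{enumerate}[label=(\alph*)]
\item \emph{Density level sets.} $\V$ consists of the distributions with a
continuous PDF vanishing at infinity, $g_P=f_P$, and $\alpha>0$.
\item \emph{CDF level sets and their generalizations.} $\V$ consists of all
distributions, $0<\alpha<1$, and $w=\I_K$ for a nonempty closed convex upper set
$K$ that contains no line. The CDF corresponds to $K=[0,\infty)^d$.
\item \emph{Lower partial moment level sets.} For an integer $k\ge1$,
$w(z)=\prod_j(z_j^+)^k/k!$, $\V$ consists of the distributions with
$\E_P\prod_j(1+Y_j^-)^k<\infty$, and $\alpha>0$.
\item \emph{Vorob'ev quantiles.} $\V$ consists of the laws of random closed sets
$Y\subseteq\R^d$, $g_P(z)=P(z\in Y)$, and $0<\alpha<1$.
\item \emph{Level sets of smoothed densities.} $\V$ consists of all
distributions, $\alpha>0$, and $w\ge0$ is bounded, Lebesgue integrable, vanishes
at infinity, and has a Fourier transform that is nonzero on a dense set.
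\end{enumerate}
One can take $\omega(z)=\prod_j(1+z_j^+)^k$ in (c), and $\omega=1$ otherwise. In
(a)--(d) every distribution is stable. The same is true in (e) if $w$ is Gaussian
and $\lambda$ is Lebesgue measure.
\end{proposition}

Thus, for Lebesgue measure, the formulas given by Meng et al.\ (2020) for
density, CDF and lower partial moment level sets account for all regular
consistent scores. The same holds for the integral scores of Fissler et al.\
(2021a) for Vorob'ev quantiles. Case (e) includes every bounded PDF with compact
support, because its Fourier transform is analytic.

\subsection{Scores Without a Regularity Condition}

Forecasts often take the form of a finite ensemble or a histogram. For these we
can dispense with \eqref{eq:regular}. Let $\mathcal R$ be the ring of sets
generated by the boxes $\prod_j[a_j,b_j)$, where $-\infty<a_j<b_j\le\infty$ and
at least one $b_j$ is finite. By a \emph{histogram} we mean a PDF with bounded
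support that takes finitely many values.

\begin{theorem}\label{thm:free}
\begin{enumerate}[label=(\roman*)]
\item Let $\V$ be the class of finitely supported distributions, and let
$0<\alpha<1$. A scoring function for the CDF level set is consistent if and only
if there is a finitely additive $m:\mathcal R\to[0,\infty)$ such that, for all
level sets $A,B$ and all $y$,
\begin{equation}\label{eq:content}
s(A,y)-s(B,y)=\int\big(\I_A(z)-\I_B(z)\big)\big(\alpha-\I\{z\ge y\}\big)\,m(dz).
\end{equation}
\item Let $\mathcal B_\alpha$ be the class of bounded Borel sets of volume less
than $1/\alpha$, modulo Lebesgue null sets, and let $s(A,\cdot)$ be locally
integrable for each $A\in\mathcal B_\alpha$. Then $s$ is consistent for the
density level set, over the histograms whose level set lies in
$\mathcal B_\alpha$, if and only if there is a locally integrable $h\ge0$ such
that, for each $A\in\mathcal B_\alpha$ and Lebesgue almost every $y$,
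\[
s(A,y)=s(\emptyset,y)+\alpha\int_Ah(z)\,dz-\I_A(y)h(y).
\]
\end{enumerate}
\end{theorem}

The integrand in \eqref{eq:content} is a simple function, so the integral is a
finite sum. For $d=1$, $m$ is given by the increments of a nondecreasing
function, and part (i) is the classical description of quantile scores (Thomson
1979, Gneiting 2011). For $d\ge2$, finite additivity permits weight at infinity,
which corresponds to scoring the marginal distributions; see
Example~\ref{ex:marginal}. Part (ii) says that weighted excess mass is the only
consistent score for density level sets.

\section{Characterizing Scoring Rules with a Layer Cake Decomposition}\label{sec:rule}

We now ask which scoring rules can be assembled from level set scores. Let
$I=(0,\sup_{P,z}g_P(z))$. We say that $S$ has a \emph{layer cake decomposition}
if there are regular consistent scoring functions $s_\alpha$, $\alpha\in I$, such
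that
\begin{equation}\label{eq:cake}
S(P,Q)-S(P',Q)=\int_I\big[s_\alpha(L(P;\alpha),Q)-s_\alpha(L(P';\alpha),Q)\big]\,d\alpha
\end{equation}
for all $P,P',Q\in\V$, with a Lebesgue integrable integrand. The integrand is
defined at all but countably many levels. Let
\[
E_{PQ}=\{(z,\alpha)\in\R^d\times I:\ z\in L(P;\alpha)\sd L(Q;\alpha)\}
\]
be the region between the graphs of $g_P$ and $g_Q$. On $\R^d\times I$ we use the
measure $d\lambda\,d\alpha$.

\begin{theorem}\label{thm:rule}
Let Assumption~\ref{ass} hold at every level $\alpha\in I$.
\begin{enumerate}[label=(\roman*)]
\item A scoring rule has a layer cake decomposition if and only if
\begin{equation}\label{eq:div}
D(P,Q)=\iint_{E_{PQ}}|\alpha-g_Q(z)|\,h(z,\alpha)\,d\lambda(z)\,d\alpha
\end{equation}
for a Borel function $h\ge0$ such that $h(\cdot,\alpha)$ is admissible at level
$\alpha$ for each $\alpha\in I$.
\item Such a rule is proper. It is strictly proper if and only if $h$ does not
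vanish a.e.\ on $E_{PQ}$ for any $P\ne Q$.
\item Suppose also that $h$ is integrable over every $E_{PQ}$. Then $D$ is
symmetric if and only if $D(P,Q)=\int(g_P-g_Q)^2h_0\,d\lambda$ for some Borel
function $h_0\ge0$.
\end{enumerate}
\end{theorem}

The choice $h(z,\alpha)=2h_0(z)$ gives the $L^2$ divergence \eqref{eq:L2}. For
PDFs, $h(z,\alpha)=1/\alpha$ gives the Kullback--Leibler divergence. In general,
\eqref{eq:div} is an integral of one-dimensional Bregman divergences, and the
propriety of such rules is classical (Savage 1971, Schervish 1989, Dawid 2007).
The new assertion is that no other rule has a layer cake decomposition. Part
(iii) is an analogue of the fact that symmetric Bregman divergences are quadratic
(Boissonnat et al.\ 2010).

\begin{remark}
Meng et al.\ (2020) obtain strict propriety from a weight that is positive almost
everywhere. For CDFs of arbitrary distributions, part (ii) gives the exact
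condition: $h$ must have positive integral over every nonempty open subset of
$\R^d\times(0,1)$. This is sufficient because, by right continuity, $E_{PQ}$ has
interior points when $P\ne Q$. For necessity, take a small box in $\R^d$. Let $P$
and $Q$ put mass $\beta$ at a point below the box, mass $\eps$ at each of its
even and odd vertices respectively, and the remaining mass at a point above it.
Then $E_{PQ}$ lies in the product of the box and $[\beta,\beta+2^d\eps]$, which
can be placed inside any given open set.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Forecast Dominance}

Suppose that $\V$ contains the point masses, and that two methods produce
forecasts $A_t,B_t\in\A$ for realizations $y_t$, $t=1,\dots,T$. Define
\[
M(z)=\sum_{t=1}^T\big(\I_{A_t}(z)-\I_{B_t}(z)\big)\big(\alpha-w(z-y_t)\big).
\]
By Theorem~\ref{thm:level}, the difference in total score under any regular
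consistent scoring function is $\int Mh\,d\lambda$. Hence the first method is at
least as good under \emph{every} such score if and only if $M\le0$ a.e. For the
``only if'' part, take $h=\I_E/\omega$ with $E\subseteq\{M>0\}$ of finite
measure. The plot of $M$ is the Murphy diagram of Ehm et al.\ (2016), adapted to
sets by Fissler et al.\ (2021a,b). For sets it was known to settle dominance
within the family of integral scores. Theorem~\ref{thm:level} shows that no
regular consistent score can overturn its verdict.

\subsection{Systemic Risk Measures}

For a vector of financial positions $X$, an increasing aggregation function
$\Lambda$ and a scalar risk measure $\varrho$, Feinstein et al.\ (2017) consider
the set $\{z:\varrho(\Lambda(X+z))\le0\}$. If $\varrho$ is value at risk at level
$\beta\in(0,1)$, this set is
\[
\{z:\ P(X+z\in K)\ge1-\beta\},\qquad K=\{\Lambda\ge0\}.
\]
It is a level set for $Y=-X$, $w=\I_K$ and $\alpha=1-\beta$. If $\Lambda$ is
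concave, and $K$ is nonempty and contains no line, then
Proposition~\ref{prop:cases}(b) applies. Every regular consistent score is then
an integral of the identification function, as conjectured by Fissler et al.\
(2021b). Example~\ref{ex:exp} shows that regularity alone does not give this
conclusion for all $\varrho$ and $\Lambda$.

\section{Conclusion}\label{sec:concl}

We have shown that the known integral scores are the only regular consistent
scores for a broad range of level sets, and we have determined the scoring rules
that can be built from them. For ensembles and histograms, the description needs
no regularity. Neither regularity nor the richness assumption can simply be
omitted from Theorem~\ref{thm:level}. We have not classified the irregular scores
for general kernels, including those for lower partial moments.

\appendix

\section{Assumption in Theorems \ref{thm:level} and \ref{thm:rule}}

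Let $\W$ be the set of bounded functions of the form $c(g_P-g_Q)$, with $c\ge0$
and $P,Q\in\V$. Since $\V$ is convex, $\W$ is the vector space of bounded
functions in the span of the differences $g_P-g_Q$.

\begin{assumption}\label{ass}
\begin{enumerate}[label=(\alph*)]
\item There is a Borel function $\omega:\R^d\to[1,\infty)$ such that $g_P/\omega$
is bounded for each $P\in\V$.
\item There are $R_1,\dots,R_r\in\V$ and $c_0>0$ such that
$\max_i|g_{R_i}(z)-\alpha|\ge c_0$ for all $z$.
\item If $f\in L^1(\lambda)$ and $\int\psi f\,d\lambda=0$ for all $\psi\in\W$,
then $f=0$ a.e.
\end{enumerate}
\end{assumption}

\section{Proofs of Theorems}

We use the standard \emph{exhaustion principle}: any family of measurable sets in
a $\sigma$-finite measure space has a countable subfamily whose union contains
each member up to a null set.

\subsection*{Proof of Theorem \ref{thm:level}}

Write $v_P=g_P-\alpha$ and $L(P)=\{v_P\ge0\}$. Let $\C$ be the convex cone of
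nonnegative multiples of members of $\V$. Extend $P\mapsto v_P$ and $s(A,\cdot)$
linearly to $\C-\C$. A positive multiple of $P$ has the same level set as $P$,
and we call it untied if $P$ is. Every $\psi\in\W$ equals $v_\nu$ for some
$\nu\in\C-\C$, and \eqref{eq:rep} is equivalent to
\begin{equation}\label{eq:rep2}
s(A,\nu)-s(B,\nu)=-\int(\I_A-\I_B)\,v_\nu\,h\,d\lambda\qquad\text{for all }\nu\in\C-\C .
\end{equation}

Assume (ii). If $P$ is stable with witness $R$, then, up to a null set,
\[
L(P)\setminus L(P')\subseteq\{v_{P'}<0<v_P\}\cup\{v_{P'}<0<v_R\}.
\]
So the integral in \eqref{eq:rep} converges absolutely. Regularity holds with
$\eta_Q=\max(1,\alpha)h$. Taking $B=L(P)$ and $Q=P$ gives \eqref{eq:regret}, and
hence consistency.

Now assume (i). We begin with two observations. First,
\begin{equation}\label{eq:ties}
\lambda\{v_P=v_\nu=0\}=0\quad\Longrightarrow\quad
\lambda\{v_{P+t\nu}=0\}=0\ \text{ for all but countably many }t ,
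\end{equation}
because the sets on the right have pairwise null intersections and $\lambda$ is
$\sigma$-finite. Second, put $H(P)=s(L(P),P)$ for untied $P\in\C\setminus\{0\}$.
For untied $P,P'$, consistency gives
\begin{equation}\label{eq:sandwich}
s(L(P'),P'-P)\le H(P')-H(P)\le s(L(P),P'-P).
\end{equation}
By \eqref{eq:ties}, all but countably many points of the segment from $P$ to $P'$
are untied. Applying \eqref{eq:sandwich} to pairs of these points shows that the
integrand below is nonincreasing, and that $H(P')-H(P)$ lies between its right
and left Riemann sums. This gives the familiar envelope formula (see, for
example, Milgrom and Segal 2002)
\begin{equation}\label{eq:envelope}
H(P')-H(P)=\int_0^1s\big(L((1-t)P+tP'),\,P'-P\big)\,dt .
\end{equation}

\medskip\noindent\emph{Step 1: Good pairs.}
Fix a finite family $\F=\{P_1,\dots,P_n\}\subseteq\V$ containing $R_1,\dots,R_r$,
and define
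\[
V=\max_i|v_{P_i}|,\qquad N=\sum_i(1+g_{P_i})\eta_{P_i},\qquad
U=U_\F=\Big\{\min_iv_{P_i}<0<\max_iv_{P_i}\Big\}.
\]
We have $V\ge c_0$ and $1+g_{P_i}\le1+\alpha+V$, so $N/V$ is admissible. In
particular, $\omega N/V$ is integrable over $U$. Identify $p\in(0,1)^n$ with
$\sum_ip_iP_i\in\C$, and put $\rho_{pq}=|v_p|+|v_q|$. Outside $U$ no two of the
$v_{P_i}$ have opposite signs. Therefore
\begin{equation}\label{eq:offU}
L(p)\sd L(q)\subseteq U,\qquad\text{and}\qquad
\rho_{pq}\ge|v_p|\ge V\min_ip_i\ \text{ outside }U .
\end{equation}

Call $(p,q)$ \emph{good} if $p$ and $q$ are untied and
$\int_U\omega N/\rho_{pq}\,d\lambda<\infty$. By \eqref{eq:offU}, $N/\rho_{pq}$ is
then admissible. Let $p,q$ be independent and uniform on $(0,1)^n$. For each $z$,
the variable $v_p(z)/V(z)$ has a density bounded by $1$, since some coordinate of
$p$ enters it with coefficient $\pm1$. Hence
$\Pr\{\rho_{pq}(z)\le xV(z)\}\le2x^2$, and
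\[
\E\big[V(z)/\rho_{pq}(z)\big]\le1+\int_1^\infty2x^{-2}\,dx=3 .
\]
By Tonelli's theorem, $(p,q)$ is almost surely good. An infinite independent
sample thus provides a countable dense set $\Pi\subseteq(0,1)^n$ in which any two
distinct points form a good pair.

\medskip\noindent\emph{Step 2: Two parallel segments.}
Let $(p,q)$ be good, and write $\rho=\rho_{pq}$ and $p(t)=(1-t)p+tq$. Let
$Q_1,Q_2\in\C$ and $\nu=Q_1-Q_2$. For $\eps>0$, let $\ell_\eps(z)$ be the length
of
\[
\{t\in[0,1]:\ z\in L(p(t)+\eps Q_1)\sd L(p(t)+\eps Q_2)\}.
\]
Define $U'$ in the same way as $U$, but with $Q_1,Q_2$ added to the family.
Outside $U'$, the sign of $v_{p(t)+\eps Q_i}$ does not depend on $t$, $i$ or
$\eps\ge0$. So $\ell_\eps=0$ there. We claim that, a.e.,
\begin{equation}\label{eq:ell}
\lim_{\eps\downarrow0}\frac{\ell_\eps}{\eps}=\I_{L(p)\sd L(q)}\frac{|v_\nu|}{\rho},
\qquad
\frac{\ell_\eps}{\eps}\le C\,\I_{U'}\frac{\omega}{\rho},
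\end{equation}
where $C$ depends only on $Q_1,Q_2$.

Take $z$ with $v_p(z)v_q(z)\ne0$. If the two signs agree, then $\ell_\eps(z)=0$
for small $\eps$. Otherwise $t\mapsto v_{p(t)}(z)$ has a zero in $(0,1)$ and
slope $\pm\rho(z)$. For small $\eps$, the zeros of the two perturbed functions
then lie in $(0,1)$, at distance $\eps|v_\nu(z)|/\rho(z)$. This proves the limit.

Any $t$ counted in $\ell_\eps(z)$ satisfies
$|v_{p(t)}(z)|\le\eps\max_i|v_{Q_i}(z)|$. An affine function on $[0,1]$ with
maximum modulus $a>0$ has modulus at most $x$ on a set of length at most $4x/a$.
Indeed, this is trivial if $x\ge a/2$; otherwise the set is empty or the slope
has modulus at least $a/2$. Here $a\ge\rho(z)/2$, so Assumption~\ref{ass}(a)
gives the bound in \eqref{eq:ell}.

\medskip\noindent\emph{Step 3: A weight for each good pair.}
By \eqref{eq:ties}, we can let $\eps\downarrow0$ along a sequence for which
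$p+\eps Q_i$ and $q+\eps Q_i$ are untied for $i=1,2$. Apply \eqref{eq:envelope}
to the segment from $p+\eps Q_i$ to $q+\eps Q_i$ for each $i$, and subtract. Both
segments have direction $q-p$, whose coefficients have modulus at most $1$.
Regularity and Tonelli's theorem therefore give
\begin{equation}\label{eq:rect}
\Big|\big[H(q+\eps Q_1)-H(q+\eps Q_2)\big]-\big[H(p+\eps Q_1)-H(p+\eps Q_2)\big]\Big|
\le\int N\ell_\eps\,d\lambda .
\end{equation}
By \eqref{eq:sandwich},
\[
s(L(p+\eps Q_i),Q_i)\le\frac{H(p+\eps Q_i)-H(p)}{\eps}\le s(L(p),Q_i).
\]
The sets $L(p+\eps Q_i)\sd L(p)$ lie in $U'$, and their indicators tend to zero
a.e.\ because $p$ is untied. By regularity and dominated convergence, the
quotient tends to $s(L(p),Q_i)$. The same holds at $q$. Divide \eqref{eq:rect} by
$\eps$. Since $\omega N/\rho$ is integrable over $U'$, \eqref{eq:ell} and
dominated convergence yield
\begin{equation}\label{eq:key}
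|s(L(q),\nu)-s(L(p),\nu)|\le\int_{L(p)\sd L(q)}|v_\nu|\,\frac{N}{\rho_{pq}}\,d\lambda
\qquad\text{for all }\nu\in\C-\C .
\end{equation}

Let $\mu$ be the finite measure with density $\I_{L(p)\sd L(q)}N/\rho_{pq}$ with
respect to $\lambda$. By \eqref{eq:key}, the map
$v_\nu\mapsto s(L(q),\nu)-s(L(p),\nu)$ is a well-defined linear functional of
norm at most $1$ on a subspace of $L^1(\mu)$. The Hahn--Banach theorem and the
duality of $L^1(\mu)$ and $L^\infty(\mu)$ give a Borel function $f_{pq}$ with
\begin{equation}\label{eq:fpq}
s(L(q),\nu)-s(L(p),\nu)=-\int v_\nu f_{pq}\,d\lambda,\qquad
|f_{pq}|\le\I_{L(p)\sd L(q)}\frac{N}{\rho_{pq}} .
\end{equation}

\medskip\noindent\emph{Step 4: One weight for the family $\F$.}
Put $f_{pp}=0$. For $p,q,u\in\Pi$, the function $f_{pq}+f_{qu}-f_{pu}$ is
integrable, and by \eqref{eq:fpq} it annihilates $\W$. By
Assumption~\ref{ass}(c), outside a single null set,
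\begin{equation}\label{eq:cocycle}
f_{pq}+f_{qu}=f_{pu}\qquad\text{for all }p,q,u\in\Pi .
\end{equation}
Fix $z\in U$ outside this null set. Split $\Pi$ into
$\Pi^+=\{p\in\Pi:z\in L(p)\}$ and its complement $\Pi^-$. Both are nonempty,
since $\Pi$ is dense. By \eqref{eq:fpq}, $f_{pq}(z)=0$ when $p$ and $q$ lie in
the same class. By \eqref{eq:cocycle}, $f_{pq}(z)$ therefore has a common value
$h_\F(z)$ for all $p\in\Pi^-$ and $q\in\Pi^+$. Set $h_\F=0$ at all other points.
This function is Borel because $\Pi$ is countable, and
\[
f_{pq}=(\I_{L(q)}-\I_{L(p)})\,h_\F\quad\text{a.e., for all }p,q\in\Pi .
\]
Let $p\in\Pi^-$ and $q\in\Pi^+$ tend to the unit vectors that correspond to the
smallest and largest of the numbers $v_{P_i}(z)$. Then $\rho_{pq}(z)$ tends to a
limit that is at least $V(z)$. Hence $|h_\F|\le N/V$, and $h_\F$ is admissible.

Fix $p^0\in\Pi$. Say that $A\in\A$ is \emph{covered} by $\F$ if
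$A\sd L(p^0)\subseteq U$ up to a null set, and \eqref{eq:rep2} holds with
$B=L(p^0)$ and $h=h_\F$. We have shown that $L(p)$ is covered for $p\in\Pi$. If
$A\in\A$ and $\I_A$ is the a.e.\ limit of a sequence of indicators of covered
sets, then $A$ is covered. This follows from regularity and dominated convergence
on the two sides of \eqref{eq:rep2}. We use this twice.
\begin{itemize}
\item If $P$ is an untied nonzero nonnegative combination of members of $\F$,
then $L(P)$ is covered. To see this, scale the coefficients into $[0,1]^n$ and
approximate them from $\Pi$.
\item If $P\in\F$ is stable with a witness $R\in\F$, then $L(P)$ is covered.
Indeed, by \eqref{eq:ties}, $P+tR$ is untied along a sequence $t\downarrow0$, and
$\I_{L(P+tR)}\to\I_{L(P)}$ a.e.
\end{itemize}

\medskip\noindent\emph{Step 5: Uniqueness and gluing.}
Suppose that two admissible functions $h,h'$ satisfy \eqref{eq:rep2} for the sets
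$L(p)$, $p\in\Pi$. Then $(\I_{L(q)}-\I_{L(p)})(h-h')$ is integrable and
annihilates $\W$, so it vanishes a.e. The countably many sets $L(p)\sd L(q)$ have
union $U$, so $h=h'$ a.e.\ on $U$. As $\F$ is arbitrary, this proves the
uniqueness statement. Together with Step 4, it also shows that $h_\F=h_{\F'}$
a.e.\ on $U_\F$ whenever $\F\subseteq\F'$.

By exhaustion, there is an increasing sequence of families $\F_j$ such that
$\bigcup_jU_{\F_j}$ contains each $U_\F$ up to a null set. Define $h=h_{\F_j}$
a.e.\ on $U_{\F_j}$, and $h=0$ outside the union. Comparison with $\F\cup\F_j$
shows that $h=h_\F$ a.e.\ on $U_\F$ for every $\F$. So $h$ is admissible. Any two
members of $\A$ are covered by a common family, so \eqref{eq:rep2} holds for all
$A,B\in\A$.

\medskip\noindent\emph{Step 6: Nonnegativity.}
For untied $P,P'$, the outer inequality in \eqref{eq:sandwich} and
\eqref{eq:rep2} give
\[
\int_{L(P)\sd L(P')}|v_P-v_{P'}|\,h\,d\lambda\ge0 .
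\]
Fix $\F$, distinct $p,q\in\Pi$, and $\psi=v_{Q_1-Q_2}\in\W$. Apply the inequality
to $P=p(t)+\eps Q_1$ and $P'=p(t)+\eps Q_2$, with $\eps$ as in Step 3. These are
untied for all but countably many $t$. Integration over $t$ gives
$\int|\psi|\,\ell_\eps\,h\,d\lambda\ge0$.

The function $\omega|h|/\rho_{pq}$ is integrable over $U'$. On $U$, this follows
from $|h|\le N/c_0$ and goodness. On $U'\setminus U$, it follows from
\eqref{eq:offU} and admissibility. As $\psi$ is bounded, \eqref{eq:ell} and
dominated convergence give
\begin{equation}\label{eq:pos}
\int_{L(p)\sd L(q)}\psi^2\,\frac{h}{\rho_{pq}}\,d\lambda\ge0\qquad\text{for all }\psi\in\W .
\end{equation}
Let $\mu'$ be the finite measure with density $\I_{L(p)\sd L(q)}|h|/\rho_{pq}$.
If $\phi\in L^2(\mu')$ is orthogonal to $\W$, then $\phi\,d\mu'/d\lambda$ is in
$L^1(\lambda)$ and annihilates $\W$, so it vanishes. Thus $\W$ is dense in
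$L^2(\mu')$. Letting $\psi\to\I\{h<0\}$ in \eqref{eq:pos} gives
$-\mu'\{h<0\}\ge0$. Hence $h\ge0$ a.e.\ on $L(p)\sd L(q)$, and so on each $U_\F$.
This proves (ii). \qed

\subsection*{Proof of Proposition \ref{prop:cases}}

Assumption~\ref{ass}(a) is clear; in case (c), use
$(z_j-y_j)^+\le(1+z_j^+)(1+y_j^-)$. For Assumption~\ref{ass}(c), we show that a
finite signed measure $\mu$ that annihilates $\W$ is zero. When the $g_P$ are
bounded, this hypothesis says that $\int g_P\,d\mu$ does not depend on $P$. We
write $\check\mu$ for the reflection of $\mu$, and $e=(1,\dots,1)$.

(a) A PDF bounded by $\alpha/2$ gives Assumption~\ref{ass}(b). Letting
$\sup f_P\to0$ shows that $\int f_P\,d\mu=0$ for all $P$. So $\mu$ annihilates
the compactly supported continuous functions, and $\mu=0$. If $\{f_P=\alpha\}$ is
nonempty, it is compact, and its volume is less than $1/\alpha$ because
$\{0<f_P<\alpha\}$ is a nonempty open set. Choose a compactly supported
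continuous $\chi\ge0$ that equals $1$ on $\{f_P=\alpha\}$ and has integral less
than $1/\alpha$. Then $\chi/\int\chi$ is the PDF of a witness.

(b) Any point mass gives Assumption~\ref{ass}(b). Choose $a$ with
$P([-a,a]^d)>1-\alpha$. If $g_P(z)\ge\alpha$, then $z-y\in K$ for some
$y\in[-a,a]^d$, and hence $z+ae\in K$. So $\delta_{-ae}$ is a witness. The sets
$K+te$ decrease to $\emptyset$ as $t\to\infty$, so $\mu(K+y)=0$ for all $y$. For
the orthant, this gives $\mu=0$ directly.

For general $K$, we have $\check\mu*\I_K=0$, and we use two classical facts.
First, if $f\in L^1$, $\phi\in L^\infty$ and $f*\phi=0$, then the distribution
$\hat\phi$ vanishes on $\{\hat f\ne0\}$ (Rudin 1991, Theorem~9.3). Second, a
nonzero bounded function supported in an affine image of an orthant has a Fourier
transform that vanishes on no nonempty open set. This holds because the transform
is the boundary value of a nonzero holomorphic function on a tube (H\"ormander
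1990, Theorem~3.1.15 and Section~7.4). The set $K$ has interior points. Since it
contains no line, it lies in the intersection of $d$ half-spaces with linearly
independent normals, so the second fact applies to $\I_K$. Apply the first fact
with $f$ the convolution of $\check\mu$ and a Gaussian PDF. It follows that
$\hat f=0$, so $\mu=0$.

(c) Choose $y$ with $w(y)\ge2\alpha$. If $z\ge y$, then $w(z)\ge2\alpha$, and
otherwise $w(z-y)=0$. So $\delta_0$ and $\delta_y$ give Assumption~\ref{ass}(b).
Taking $k+1$ backward differences of $w$ with step $t$ in each coordinate gives a
positive multiple of a tensor product B-spline. This is a nonzero, nonnegative,
continuous function supported in $[0,(k+1)t]^d$, and all its translates lie in
$\W$. After normalization these functions form an approximate identity as
$t\downarrow0$, so $\mu=0$. The law of $Y-e$ is a witness, because
$g_P(z+e)>g_P(z)$ whenever $g_P(z)>0$.

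(d) The point mass at $\emptyset$ gives Assumption~\ref{ass}(b), and the point
mass at $\R^d$ is a witness. The indicator of every closed set lies in $\W$, so
$\mu=0$.

(e) A uniform distribution $R$ on sufficiently many widely separated points has
$g_R\le\alpha/2$, which gives Assumption~\ref{ass}(b). The function $\check\mu*w$
is constant and vanishes at infinity, so it is zero. The Fourier transform of
$\check\mu$ is therefore zero on a dense set, and by continuity $\mu=0$. For
Gaussian $w$, the function $g_P-\alpha$ is real analytic and not identically
zero, so its zero set is Lebesgue null. \qed

\subsection*{Proof of Theorem \ref{thm:free}}

In both parts, sufficiency follows from the computation in \eqref{eq:regret}. For
necessity, we apply Theorem~\ref{thm:level} to classes with finitely many level
sets, where regularity is automatic.

(i) Let $G=G_1\times\dots\times G_d$ be a finite grid with least point $a$ and
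greatest point $b$. The cell of $z\in G$ is $\prod_j[z_j,z_j')$, where $z_j'$ is
the next element of $G_j$, or $\infty$ if there is none. Consider the
distributions on $G$, and let $\lambda$ be counting measure on $G\setminus\{b\}$.
Their CDFs are constant on cells, equal to $1$ on the cell of $b$, and zero
outside the cells. There are finitely many level sets, and any two of them differ
at a point of $G\setminus\{b\}$. So $s$ is regular.

Parts (a) and (b) of Assumption~\ref{ass} hold with $\omega=1$ and any point
mass, and $\delta_a$ is a witness for every distribution. For part (c), suppose
that $\int\I\{z\ge y\}f(z)\,d\lambda(z)$ does not depend on $y\in G$. Taking
$y=b$ shows that it is zero, and downward induction on $y$ gives $f=0$. Also
$g_{\delta_b}<\alpha<g_{\delta_a}$ on $G\setminus\{b\}$. Theorem~\ref{thm:level}
now gives unique nonnegative masses for the cells other than that of $b$, such
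that \eqref{eq:content} holds for these level sets and for $y\in G$.

If $G\subseteq G'$, each of these cells is a finite union of cells of $G'$, none
of which is the cell of the greatest point of $G'$. Summing the masses for $G'$
gives a valid set of masses for $G$, so by uniqueness the two assignments agree.
Any finitely many members of $\mathcal R$ are unions of such cells of a common
grid. The masses therefore define a finitely additive $m$ on $\mathcal R$.
Finally, any $A$, $B$ and $y$ arise from a common grid.

(ii) Take disjoint bounded Borel sets $E_0,\dots,E_n$ with
$|E_0|>1/\alpha>|E_i|>0$ for $i\ge1$. Consider the PDFs that are constant on each
$E_i$ and zero elsewhere. Let $\lambda$ be counting measure on points
$z_i\in E_i$, $i\ge1$, and write $Q_E$ for the uniform distribution on $E$. Part
(a) of Assumption~\ref{ass} holds with $\omega=1$, part (b) holds with $Q_{E_0}$,
and part (c) follows by considering $Q_{E_i}-Q_{E_0}$.

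A nonempty level set $A$ of volume less than $1/\alpha$ has the witness $Q_A$. If
the volume is $1/\alpha$, the PDF equals $\alpha\I_A$ and there is no witness. So
$\A$ consists of the unions of $E_1,\dots,E_n$ of volume less than $1/\alpha$,
including $\emptyset$. Regularity is again automatic, and
Theorem~\ref{thm:level} gives $m_i\ge0$ with
\begin{equation}\label{eq:hist}
s(A,Q)-s(\emptyset,Q)=\sum_{E_i\subseteq A}\big(\alpha-f_Q(z_i)\big)m_i .
\end{equation}
For $|A|>0$, the choice $Q=Q_A$ shows that $\sum_{E_i\subseteq A}m_i$ equals
\[
m(A):=\frac{s(A,Q_A)-s(\emptyset,Q_A)}{\alpha-1/|A|},
\]
which does not depend on the partition. Put $m(\emptyset)=0$ and
$h_A=\alpha m(A)-s(A,\cdot)+s(\emptyset,\cdot)$.

Let $E\in\mathcal B_\alpha$ have positive volume and be either contained in $A$
or disjoint from it. Use \eqref{eq:hist} with $Q=Q_E$ and a partition adapted to
$A$ and $E$. This gives $\int_Eh_A(y)\,dy=m(E\cap A)$. Hence, Lebesgue a.e., we
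have $h_A\ge0$, $h_A=0$ outside $A$, and $h_A=h_B$ on $A\cap B$. Also
$\int_Ah_A(y)\,dy=m(A)$. Tile $\R^d$ by congruent cubes $B\in\mathcal B_\alpha$,
and set $h=h_B$ on each cube. Then $h_A=\I_Ah$ a.e.\ and $m(A)=\int_Ah(z)\,dz$,
which is the assertion. \qed

\subsection*{Proof of Theorem \ref{thm:rule}}

By exhaustion, there are $P_1,P_2,\ldots\in\V$ such that
$E=\bigcup_{i,j}E_{P_iP_j}$ contains every $E_{PQ}$ up to a null set.

(i) Suppose that \eqref{eq:div} holds. Define $s_\alpha$ by \eqref{eq:rep} with
weight $h(\cdot,\alpha)$, giving score zero to one fixed set $B\in\A$. By
\eqref{eq:regret} and Tonelli's theorem, \eqref{eq:cake} holds for $P'=Q$.
Subtracting two such identities gives the general case.

Conversely, suppose that \eqref{eq:cake} holds, and let $h_\alpha$ be a weight
for $s_\alpha$ from Theorem~\ref{thm:level}. We must choose these weights jointly
measurably. Fix $i,j$, and put
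$f_\alpha=(\I_{L(P_i;\alpha)}-\I_{L(P_j;\alpha)})h_\alpha$. This belongs to
$L^1(\lambda)$ for all but countably many $\alpha$. For $\psi\in\W$,
\eqref{eq:rep} expresses $\int\psi f_\alpha\,d\lambda$ as a linear combination of
two integrands in \eqref{eq:cake}, so it is Lebesgue measurable in $\alpha$.

The space $L^1(\lambda)$ is separable, and the open sets
$\{f:\int\psi f\,d\lambda\ne0\}$, $\psi\in\W$, cover its nonzero elements.
Countably many $\psi$ therefore suffice, and they define a continuous injection
of $L^1(\lambda)$ into $\R^{\mathbb N}$. A continuous injection between Polish
spaces maps Borel sets to Borel sets (Kechris 1995, Theorem~15.1). Thus
$\alpha\mapsto f_\alpha$ is measurable as a map into $L^1(\lambda)$. Such a map
agrees, for almost every $\alpha$, with the sections of a jointly Borel function
(Dunford and Schwartz 1958, Section~III.11).

Patch together the absolute values of these functions on the sets $E_{P_iP_j}$.
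We obtain a Borel $h\ge0$ such that, for almost every $\alpha$,
$h(\cdot,\alpha)=h_\alpha\I_E(\cdot,\alpha)$ a.e. Set $h(\cdot,\alpha)=0$ on a
Borel null set containing the exceptional levels. Then each $h(\cdot,\alpha)$ is
admissible. Now \eqref{eq:cake} with $P'=Q$, together with \eqref{eq:regret} and
the choice of $E$, gives \eqref{eq:div}.

(ii) This follows from \eqref{eq:div}, since the graph of $g_Q$ is null for
$d\lambda\,d\alpha$.

(iii) An $L^2$ divergence is symmetric. Conversely, suppose that $D$ is
symmetric. Then $S(P,Q)+S(P,P)$ is symmetric in $(P,Q)$. It is affine in $Q$, and
hence also in $P$. So $S(P,Q)-S(P,Q')$ is affine in $P$. Put
\[
\Psi_{PP'}(z)=\int_{g_{P'}(z)}^{g_P(z)}h(z,\alpha)\,d\alpha ,
\]
which is in $L^1(\lambda)$ by hypothesis. When $g_Q-g_{Q'}$ is bounded,
\eqref{eq:div} gives
\[
\big[S(P,Q)-S(P,Q')\big]-\big[S(P',Q)-S(P',Q')\big]=-\int(g_Q-g_{Q'})\,\Psi_{PP'}\,d\lambda .
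\]
For $P(t)=(1-t)P'+tP$, Assumption~\ref{ass}(c) now yields
$\Psi_{P(t)P'}=t\Psi_{PP'}$ a.e. Outside one null set this holds for all rational
$t\in[0,1]$, and then for all $t\in[0,1]$ by continuity. So, for a.e.\ $z$, the
function $h(z,\cdot)$ is almost everywhere constant between $g_{P'}(z)$ and
$g_P(z)$.

Apply this to all pairs $(P_i,P_j)$. For fixed $z$, any two of the resulting
intervals are contained in a third. So $h(z,\cdot)$ almost everywhere equals a
single constant $2h_0(z)$ on their union. We can define $2h_0(z)$ measurably as
the average over the first nondegenerate interval, and as zero if there is none.
Thus $h(z,\alpha)=2h_0(z)$ a.e.\ on $E$, and integrating over $\alpha$ in
\eqref{eq:div} completes the proof. \qed

\section{Discussion of the Hypotheses of Theorem \ref{thm:level}}

\begin{example}[Assumption~\ref{ass}(c) cannot be omitted]\label{ex:exp}
Let $d=2$, $\alpha=1$ and $w(z)=e^{z_1}+e^{z_2}$. Let $\lambda$ be Lebesgue
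measure, and let $\V$ consist of the distributions on $[0,1]^2$. With
$\theta_j(P)=\E_P[e^{-Y_j}]$, the level set is
\[
A_\theta=\{z:\theta_1e^{z_1}+\theta_2e^{z_2}\ge1\},\qquad\theta\in[e^{-1},1]^2 .
\]
This is the systemic risk measure of $X=-Y$ for $\varrho=-\E$ and $\Lambda=w-1$.
Every distribution is untied. Parts (a) and (b) of Assumption~\ref{ass} hold with
$\omega=1+w$ and the point masses at $(0,0)$ and $(1,1)$. Since $A_\theta$
determines $\theta$, we can use a nonseparable quadratic score for a vector of
means (compare Frongillo and Kash 2015):
\[
s(A_\theta,y)=x_1^2-x_1x_2+x_2^2,\qquad x_j=\theta_j-e^{-y_j}.
\]
This score is strictly consistent and Lipschitz in $\theta$. Put
$u_\tau=(\tau,1-\tau)$. The substitution $(e^{z_1},e^{z_2})=ru_\tau$ gives
\[
\int_{A_\theta\sd A_{\theta'}}e^{z_1+z_2}\,dz
=\frac12\int_0^1\big|(\theta\cdot u_\tau)^{-2}-(\theta'\cdot u_\tau)^{-2}\big|\,d\tau
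\ge\int_0^1|(\theta-\theta')\cdot u_\tau|\,d\tau .
\]
The last expression is a norm of $\theta-\theta'$, and $e^{z_1+z_2}$ is
admissible, so $s$ is regular. Now take $\theta'=\theta+(t,0)$ and
$\theta(Q')=\theta(Q)+(0,t)$, with $t>0$. Then
\[
\big[s(A_{\theta'},Q')-s(A_\theta,Q')\big]-\big[s(A_{\theta'},Q)-s(A_\theta,Q)\big]=t^2>0 .
\]
But $A_{\theta'}\supseteq A_\theta$ and $g_{Q'}\ge g_Q$, so \eqref{eq:rep} would
make this quantity nonpositive for any nonnegative measure $h\,d\lambda$.
\end{example}

\begin{example}[Regularity cannot be omitted]\label{ex:marginal}
Consider CDF level sets with $d\ge2$. If $A=L(P;\alpha)$, then
$q(A)=\inf\{z_1:z\in A\}$ is an $\alpha$ quantile of $Y_1$. Hence
\[
s(A,y)=\big(\I\{y_1\le q(A)\}-\alpha\big)\big(\arctan q(A)-\arctan y_1\big)
\]
is consistent. For $n\ge1$, it gives the same score to $A=[-n,\infty)^d$ and
$B=[-n,\infty)\times[n,\infty)^{d-1}$. If \eqref{eq:rep} held, the point mass at
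$(n,\dots,n)$ would give $\int_{A\setminus B}h\,d\lambda=0$. These sets cover
$\R^d$ as $n$ varies, so $h=0$ a.e. The score would then not depend on the
forecast, which is false.
\end{example}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Boissonnat, J.-D., F. Nielsen, R. Nock (2010). Bregman Voronoi diagrams.
\emph{Discrete Comput. Geom.} 44, 281--307.

Dawid, A. P. (2007). The geometry of proper scoring rules. \emph{Ann. Inst.
Statist. Math.} 59, 77--93.

Dunford, N., J. T. Schwartz (1958). \emph{Linear Operators, Part I}.
Interscience.

Ehm, W., T. Gneiting, A. Jordan, F. Kr\"uger (2016). Of quantiles and expectiles:
Consistent scoring functions, Choquet representations and forecast rankings.
\emph{J. R. Stat. Soc. B} 78, 505--562.

Feinstein, Z., B. Rudloff, S. Weber (2017). Measures of systemic risk. \emph{SIAM
J. Financial Math.} 8, 672--708.

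Fissler, T., R. Frongillo, J. Hlavinov\'a, B. Rudloff (2021a). Forecast
evaluation of quantiles, prediction intervals, and other set-valued functionals.
\emph{Electron. J. Stat.} 15, 1034--1084.

Fissler, T., J. Hlavinov\'a, B. Rudloff (2021b). Elicitability and
identifiability of set-valued measures of systemic risk. \emph{Finance Stoch.}
25, 133--165. Preprint arXiv:1907.01306.

Fissler, T., J. F. Ziegel (2016). Higher order elicitability and Osband's
principle. \emph{Ann. Statist.} 44, 1680--1707.

Frongillo, R., I. A. Kash (2015). Vector-valued property elicitation. \emph{Proc.
28th Conference on Learning Theory}, 710--727.

Gneiting, T. (2011). Making and evaluating point forecasts. \emph{J. Amer.
Statist. Assoc.} 106, 746--762.

Gneiting, T., A. E. Raftery (2007). Strictly proper scoring rules, prediction,
and estimation. \emph{J. Amer. Statist. Assoc.} 102, 359--378.

Hartigan, J. A. (1987). Estimation of a convex density contour in two dimensions.
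\emph{J. Amer. Statist. Assoc.} 82, 267--270.

H\"ormander, L. (1990). \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed. Springer.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Kunkel, L., M. Trabs, T. Gneiting (2026). Minimax theory for distributional
regression under a general class of multivariate scoring rules. arXiv:2612.00385.

Meng, X., J. W. Taylor, S. Ben Taieb, S. Li (2020). Scores for multivariate
distributions and level sets. arXiv:2002.09578.

Milgrom, P., I. Segal (2002). Envelope theorems for arbitrary choice sets.
\emph{Econometrica} 70, 583--601.

M\"uller, D. W., G. Sawitzki (1991). Excess mass estimates and tests for
multimodality. \emph{J. Amer. Statist. Assoc.} 86, 738--746.

Osband, K. H. (1985). \emph{Providing Incentives for Better Cost Forecasting}.
Ph.D. thesis, University of California, Berkeley.

Patton, A. J. (2020). Comparing possibly misspecified forecasts. \emph{J. Bus.
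Econom. Statist.} 38, 796--809.

Rudin, W. (1991). \emph{Functional Analysis}, 2nd ed. McGraw-Hill.

Savage, L. J. (1971). Elicitation of personal probabilities and expectations.
\emph{J. Amer. Statist. Assoc.} 66, 783--801.

Schervish, M. J. (1989). A general method for comparing probability assessors.
\emph{Ann. Statist.} 17, 1856--1879.

Steinwart, I., C. Pasin, R. C. Williamson, S. Zhang (2014). Elicitation and
identification of properties. \emph{Proc. 27th Conference on Learning Theory}.

Thomson, W. (1979). Eliciting production possibilities from a well-informed
manager. \emph{J. Econom. Theory} 20, 360--380.

Waghmare, K., J. Ziegel (2025). Proper scoring rules for estimation and forecast
evaluation. arXiv:2504.01781.

\endgroup
\end{document}
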